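\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\leg}[1]{\Bigl(\frac{#1}{p}\Bigr)}

\title{From Kirby weight systems of simple Lie algebras\\
to the asymptotic invariant of every closed 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

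\begin{document}
\maketitle

\begin{abstract}
Freidel obtained the Ohtsuki series of a rational homology 3-sphere as a Fermat
limit of $sl(2)$ Kirby weight systems. We determine the Fermat limit for every
simple Lie algebra and every closed oriented 3-manifold. If the first Betti
number $b$ is not $1$, the normalised quantum invariants at prime roots of unity
have, up to a Legendre symbol, a limit in $\Q[[\hbar]]$. For $b\ge2$ this limit
is non-zero exactly when the Casson--Walker--Lescop invariant is, and it is not
determined by the LMO invariant. For $b=1$ the limit need not exist, but it
exists along each Frobenius class of an explicit number field. In all cases the
congruences hold up to an order proportional to the prime.
\end{abstract}

\section{Introduction}

The quantum invariant of a 3-manifold at a root of unity $\zeta$ of prime order
$p$ can be expanded modulo $p$ in powers of $\hbar=\log\zeta$. Ohtsuki \cite{O1}
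discovered that for $SO(3)$ and a rational homology sphere each coefficient is, up
to a Legendre symbol, the reduction of a rational number independent of $p$. Lin
and Wang \cite{LW} call this a Fermat limit. Freidel \cite{Fr} reached the same
series from the universal invariant of framed links. He constructed $sl(2)$ weight
systems with values in $\F_p$ which satisfy the Kirby relation, and computed their
Fermat limit.

For rational homology spheres much more is now known. Le \cite{Le} constructed the
limit for every simple Lie algebra $\g$, and Kuriya, Le and Ohtsuki \cite{KLO}
recovered it from the LMO invariant \cite{LMO}. It converges $p$-adically and comes
from a unified invariant when $\g=sl(2)$ \cite{Roz,BBL}, and for all $\g$ when the
manifold is an integral homology sphere \cite{HL}. Less is known when the first
Betti number $b$ is positive. For $SO(3)$, Cochran and Melvin \cite{CM} bounded the
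order of vanishing at $\zeta=1$, and Ohtsuki \cite{O2} made the arithmetic expansion
for $b=1$. The LMO invariant itself degenerates: for $b\ge2$ it only depends on the
Casson--Walker--Lescop invariant, see \cite{HB}.

The purpose of this paper is to remove both hypotheses, on the Lie algebra and on
the homology, from the Fermat limit theorem. Let $Z_p(M)$ be the projective quantum
$\g$ invariant of a closed 3-manifold, normalised for $b\ge1$ as the partition
function of the TQFT. We prove the following (Theorems \ref{main} and \ref{bone}).
\begin{itemize}
\item If $b=0$, or if $b\in\{2,3\}$ and the Casson--Walker--Lescop invariant is not
zero, then $Z_p(M)$ has, up to a Legendre symbol, a Fermat limit in $\Q[[\hbar]]$
with an explicit non-zero constant term.
\item In all other cases with $b\ge2$ the Fermat limit is $0$.
\item If $b=1$, there is one limit for each Frobenius element of a number field
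built from the Alexander polynomial. These limits can differ.
\end{itemize}
The coefficient of $\hbar^k$ reaches its limit as soon as $p>c_0(k+1)$, where $c_0$
depends only on $\g$ and $M$. The existence of the limit for $b=0$ is Le's theorem.
For $sl(2)$, the vanishing for $b\ge4$ follows from \cite{CM}, and the case $b=1$ is
the subject of \cite{O2}. We have not found in the literature the limits for
$b=2,3$, even for $sl(2)$, nor those for $b=1$ in higher rank. We do not determine
the best constant $c_0$, nor the finer behaviour of $Z_p(M)$ when the limit is $0$.

Two difficulties arise. In rank $r$ a Kirby weight system only sees diagrams with
about $rp$ legs on each circle, and in such degrees the universal invariant has $p$
in its denominators. Moreover, for $b=2,3$ the leading term is the exponential of a
quartic or a cubic form, so that it is not Gaussian. Both are met by changing the
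order of integration. Integrating one variable removes the denominators in the
others. These can then be integrated in characteristic zero, and what remains is a
sum over the $\F_p$-points of an arrangement.

Several ideas are borrowed. Gauss sums are replaced by formal Gaussian integrals as
in \cite{Roz,Fr,Le}, and the integration over $\g$ is that of \cite{BGRT}. Legs of
trees are counted as in \cite{CM,HB}. For $b=1$ we use Kricker's form of the
universal invariant in a solid torus \cite{Kr}.

Section 2 fixes the notation for weight systems and quantum invariants. Section 3
constructs the Kirby weight systems of $\g$ and shows how to apply them to the
universal invariant. Section 4 evaluates the sums over finite fields that occur.
Section 5 states the main theorems, proves them, and ends with two examples.

\section{Chord diagrams and weight systems}

{\bf Preliminaries}\\
Let $\g$ be a split simple Lie algebra over $\Q$ of rank $r$, with adjoint group
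$G$, Cartan subalgebra $\h$, Weyl group $W$, exponents $e_1,\dots,e_r$ and $\phi$
positive roots. We normalise the invariant form so that short roots have square
length $2$. It identifies $\g$ and $\h$ with their duals, and $S(\g)$ with
$\Q[\g]$. The root lattice is $Y$, the simple roots are $\alpha_1,\dots,\alpha_r$,
and $\rho$ is the half-sum of the positive roots. For an odd prime $p$ put
\[
\pi(\lambda)=\prod_{\alpha>0}(\alpha,\lambda),\qquad
d(\lambda)=\frac{\pi(\lambda)}{\pi(\rho)},\qquad
N=\frac{rp-\dim\g}{2}=r\,\frac{p-1}{2}-\phi .
\]
For $sl(2)$ this gives the number $N_p=(p-3)/2$ of \cite{Fr}. We write $R=\Z_{(p)}$,
and $\equiv$ for congruence modulo $p$. The rings $R[\g]$ and $R[\h]$ refer to a
Chevalley lattice and to $Y$.

Throughout, $K\ge0$ is the order to which we expand in $\hbar$. A statement holds
for {\em large} $p$ if it holds for all $p>c_0(K+1)$, where $c_0$ depends on $\g$
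and on the link under study, but not on $K$. A polynomial, or a fraction whose
denominator is a product of factors from a fixed list, is {\em small} if it is
independent of $p$, its exponents are $O(K+1)$, and its coefficients are
$p$-integral for large $p$. A quantity depending on $p$ {\em has a limit} if it is
congruent for large $p$ to a small rational number.

Except in Theorem \ref{kirby}, $p$ is always large. Then $|W|$ and $\pi(\rho)$ are
units, and the form is unimodular on $\g_R$ and $\h_R$. Moreover every element of
$R[\h]^W$ is the restriction of an element of $R[\g]^G$, and is the Harish-Chandra
polynomial of a central element of $U(\g_R)$. Indeed both facts hold over $\Q$, and
the $W$-invariants are finitely generated over $\Z[1/|W|]$.

\medskip
Colours are elements $\lambda\in\rho+Y$. If $\lambda$ is strictly dominant,
$V_\lambda$ is the simple module of highest weight $\lambda-\rho$. It has dimension
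$d(\lambda)$ and character $\chi_\lambda$. For a chord diagram $D$ on $l$ circles,
trivalent vertices being allowed, let $w_\lambda(D)$ be the value of the $\g$ weight
system with colours $\lambda=(\lambda_1,\dots,\lambda_l)$. It is a polynomial,
$W$-skew in each colour, and this defines it for all colours.

Let $\hat Z$ be the universal invariant of framed links \cite{LM}, with degree
counted by $\hbar$. Let $\check Z(L)$ be obtained from $\hat Z(L)$ by connected sum
with $\hat Z({\rm unknot})$ on each component. Put
\[
Q_L(\lambda)=\prod_i d(\lambda_i)\cdot w_\lambda(\check Z(L)).
\]
This is the quantum invariant of $L$ at $q=e^\hbar$, multiplied by the quantum
dimensions $d_q(\lambda_i)$ of the colours. Here
\[
d_q(\lambda)=\Theta(q^\lambda)/\psi,\qquad
\Theta(t)=\sum_{w\in W}\sgn(w)\,t^{w\rho},\qquad
\psi=\Theta(q^\rho)=\pi(\rho)\hbar^\phi+\cdots .
\]

For $u\in\Q[\g]$ let $Au$ be the restriction to $\h$ of the projection of $u$ onto
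the $G$-invariants. On $\Q[\g^l]$ we apply $A$ to each variable separately.
Harish-Chandra's formula states that, for $x,\lambda\in\h$,
\begin{equation}\label{HC}
A\bigl(e^{(x,\cdot)}\bigr)(\lambda)=\frac{\pi(\rho)}{\pi(x)\pi(\lambda)}
\sum_{w\in W}\sgn(w)\,e^{(wx,\lambda)} .
\end{equation}
Let $j$ be the invariant series on $\g$ equal to $\Theta(e^x)/\pi(x)$ on $\h$, and
let $\J$ be the operator $j(\partial)^{-1}$ acting on each variable. A uni-trivalent
graph with legs labelled by $1,\dots,l$ defines an element of $\Q[\g^l]^G$.

\begin{lemma}\label{exp}
For a framed link $L$ with linking matrix $(l_{ij})$ there is a series
$S=\sum_{n\ge1}\hbar^nS_n$ such that
\begin{equation}\label{QS}
Q_L(\lambda)=\prod_i d(\lambda_i)^2\cdot A(\J e^{S})(\lambda).
\end{equation}
Here $S_n\in\Q[\g^l]^G$ is a combination of connected graphs of degree $n$, the
primes in its denominators are $O(n)$, and $S_1=\frac12\sum l_{ij}(y_i,y_j)$.
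\end{lemma}
\begin{pf}
The invariant does not depend on the associator \cite{LM}. By \cite{APS} there is a
rational Drinfeld associator with no prime greater than $n+1$ in its denominators of
degree $n$. Compute $\check Z(L)$ with it, and cut each component at a point. All the
elementary pieces are group-like, so we obtain a group-like series on $l$ intervals.
Symmetrisation is an isomorphism of coalgebras, so this series is the symmetrisation
of the exponential of a series $S$ of connected graphs. These operations introduce
only primes $O(n)$ in degree $n$. Finally, Weyl's formula and (\ref{HC}) give
$\chi_\lambda(e^x)=d(\lambda)j(x)^{-1}A(e^{(x,\cdot)})(\lambda)$. Hence the
symmetrisation of $u\in S(\g)$ has trace $d(\lambda)A(\J u)(\lambda)$ on $V_\lambda$.
\end{pf}

Let $\zeta$ be a primitive $p$-th root of unity, and let $I_p$ be the set of colours
with $0<(\lambda,\alpha^\vee)<p$ for all $\alpha>0$. We use the following results of
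\cite[\S\S1--3]{Le}. One has $Q_L(\lambda)\in\Z[q^{\pm1}]$. At $q=\zeta$ it is
invariant under $W\ltimes pY$ in each colour, and vanishes on the walls. Put
\[
F(L)=|W|^{-l}\sum_{\lambda_i\in(\rho+Y)/pY}Q_L(\lambda)\big|_{q=\zeta},
\]
and let $F_\pm$ be the values on the unknots with framing $\pm1$. Then
\begin{equation}\label{FF}
F_+F_-=(-1)^\phi p^r/\psi(\zeta)^2 .
\end{equation}
If surgery on $L$ gives $M$, and the linking matrix has $\sigma_+$ positive and
$\sigma_-$ negative eigenvalues, then
$\tau_p(M)=F(L)F_+^{-\sigma_+}F_-^{-\sigma_-}$ is an invariant of $M$, multiplicative
under connected sum. It comes from a modular category with simple objects indexed by
$I_p$.

The substitution $\zeta=e^\hbar$ identifies $R[\zeta]/(p)$ with
$\F_p[\hbar]/(\hbar^{p-1})$. We call the image of an element its {\em expansion}.
Choose $\varpi\in R[\zeta]$ with expansion $\hbar$; it generates the maximal ideal.
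We write
\[
z\simeq\hbar^{m}u(\hbar)
\]
if $z/\varpi^m\in R[\zeta]$ and its expansion agrees with $u$ modulo $p$ through
order $K$. This relation respects products, and quotients when the divisor has
$u(0)\not\equiv0$. If $f\in R[q^{\pm1}]$ is divisible by $\hbar^m$, then it is
divisible by $(q-1)^m$ in $R[q^{\pm1}]$. So $\hbar^{-m}f$ is $p$-integral through
order $K$, and
\begin{equation}\label{laurent}
f(\zeta)\simeq\hbar^m\cdot(\hbar^{-m}f).
\end{equation}
The same holds for Laurent polynomials in a fixed root of $q$, which we evaluate at a
$p$-th root of unity.

\section{Kirby weight systems}

A weight system is a {\em Kirby weight system} \cite{Fr} if it is independent of
orientations and invariant under sliding one circle over another. In a slide, each
leg on the second circle is replaced by the sum of its two lifts, to that circle and
to the strand running parallel to it.

\begin{theo}\label{kirby}
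If $p$ is greater than the Coxeter number of $\g$, then
\[
\omega^{(p)}(D)=\sum_{\lambda\in I_p^{\,l}}\ \prod_i d(\lambda_i)\cdot w_\lambda(D)
\pmod p
\]
is a Kirby weight system with values in $\F_p$.
\end{theo}
\begin{pf}
This is Freidel's argument, carried out in the category of \cite{GeK,GM}. Modulo $p$,
the modules $\g$ and $V_\lambda$, $\lambda\in I_p$, are simple Weyl modules, hence
tilting, and the form on $\g$ is non-degenerate. So $w_\lambda(D)$ is the value of a
closed graph in the category of tilting $G$-modules. The quotient by negligible
morphisms is a semisimple symmetric category with simple objects $V_\lambda$,
$\lambda\in I_p$. Duality permutes these, which gives independence of orientation.
The $k$ legs on a circle define a natural transformation
$x_V:\g^{\otimes k}\otimes V\to V$, and we need
\[
\sum_{\lambda\in I_p}d(\lambda)\,({\rm id}_V\otimes\tr_{V_\lambda})
(x_{V\otimes V_\lambda})
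={\rm id}_V\otimes\sum_{\beta\in I_p}d(\beta)\tr_{V_\beta}(x_{V_\beta}).
\]
This is the sliding identity of semisimple ribbon categories \cite{Tu}: one decomposes
$V\otimes V_\lambda$ into the $V_\beta$, moves $x$ onto $V_\beta$ by naturality, and
recombines the $V_\lambda$ into $V^*\otimes V_\beta$.
\end{pf}

The denominators of $\check Z(L)$ prevent us from applying $\omega^{(p)}$ to it
directly, so we lift $\omega^{(p)}$ to characteristic zero. For $v\in\h$ put
$v_i=(\alpha_i,v)$, and define $a_\lambda(q)\in\Z[q]$ by
\begin{equation}\label{Cp}
C_p(v)=e^{(\rho,v)}\prod_{i=1}^r\prod_{k=1}^{p-1}\bigl(e^{v_i}-q^k\bigr)
=\sum_\lambda a_\lambda(q)\,e^{(\lambda,v)} .
\end{equation}
The sum is over the points $\rho+\sum n_i\alpha_i$ with $0\le n_i<p$, and
$a_\lambda(\zeta)=1$ for each of them.

\begin{defi}
The lifted Kirby weight system is
\[
\Omega^{(p)}(D)=|W|^{-l}\sum_\lambda\ \prod_i a_{\lambda_i}(q)\,d(\lambda_i)\cdot
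w_\lambda(D).
\]
\end{defi}
It reduces to $\omega^{(p)}$ modulo $(p,q-1)$. Indeed, as a function of one colour,
$d(\lambda_i)w_\lambda(D)$ is $d(\lambda_i)^2$ times the eigenvalue of a central
element of $U(\g_R)$. It can be applied to the universal invariant of any framed
link, and
\begin{equation}\label{lift}
\Omega^{(p)}(\check Z(L))\in R[q^{\pm1}],\qquad
\Omega^{(p)}(\check Z(L))\big|_{q=\zeta}=F(L).
\end{equation}

For a series $c$ on $\h$ and a series $u$ on $\g$, one of which is a polynomial, put
\[
[c](u)=|W|^{-1}\,\bigl(c(\partial)(d^2Au)\bigr)(0).
\]
By Lemma \ref{exp}, $\Omega^{(p)}(\check Z(L))=[C_p]^{\otimes l}(\J e^S)$. The main
part of $[C_p]$ will be
\[
\Lambda=[\delta],\qquad \delta(v)=(v_1\cdots v_r)^{p-1}.
\]
This functional vanishes outside degree $2N$. Wilson's theorem and the power sums in
$\F_p$ give
\begin{equation}\label{points}
\Lambda(u)\equiv|W|^{-1}\sum_{x\in\h(\F_p)}d(x)^2u(x)
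\end{equation}
if $u$ is invariant, homogeneous of degree $2N$, and $p$-integral on $\h$.

For a free $R$-module $V$ with coordinates $x_i$, let $\Gamma(V)$ be the ring of
series $\sum u_a x^a/a!$ with $u_a\in R$, that is, of series whose derivatives at $0$
all lie in $R$. Call a series {\em admissible} if it lies in the subring
$R[[V]]+p\Gamma(V)$. Equivalently, it lies in $\Gamma(V)$ and $u_a\equiv0$ whenever
some $a_i\ge p$. Let $\mathfrak n$ be the ideal $(p,v_1^p,\dots,v_r^p)$ of $R[\h]$.

\begin{lemma}\label{integral}
Let $c,c_1,\dots,c_l\in R[\h]$.
\begin{enumerate}
\item[(i)] There is $\tilde c\in R[\g]^G$ with $[c](u)=(\tilde c(\partial)u)(0)$ for
all $u$.
\item[(ii)] Let $S,P\in R[\g^l\times\g^m]$ with $S(0,y)=0$. Applying
$\Lambda^{\otimes l}$ to the first $l$ variables of $e^SP$ gives an element of
$R[\g^m]$. It is invariant if $S$ and $P$ are.
\item[(iii)] If $S,P\in R[V]$ and $S$ has no terms of degree less than $2$, then
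$e^SP$ is admissible.
\item[(iv)] If $u$ is an invariant admissible series on $\g^l$, then
$([c_1]\otimes\cdots\otimes[c_l])(u)$ lies in $R$. It lies in $pR$ if some $c_i$
belongs to $\mathfrak n$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) The formula holds with the invariant polynomial
$\tilde c(x)=[c](e^{(x,\cdot)})$. By (\ref{HC}), for $x\in\h$,
\[
\tilde c(x)=\frac{1}{|W|\,\pi(\rho)\,\pi(x)}\sum_{w\in W}\sgn(w)\,
(\pi(\partial)c)(wx).
\]
Since $\pi\not\equiv0$, Gauss's lemma puts this polynomial in $R[\h]^W$. So
$\tilde c\in R[\g]^G$.

(ii) Every derivative of $e^SP$ is $e^S$ times a polynomial over $R$, and
$e^{S(0,y)}=1$. Now use (i).

(iii) It suffices to treat $e^S$ when $S$ is a multiple of a monomial $x^a$ with
$|a|\ge2$. For $k<p$ we have $x^{ka}/k!\in R[V]$. For $k\ge p$ we have
$x^{ka}/k!\in p\Gamma(V)$, because $(k!)^2$ divides $\prod_i(ka_i)!$.

(iv) The first claim follows from (i). For the second, apply all the functionals
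except the $i$-th. By (i) we get an invariant admissible series $u'$ on $\g$. Then
$d^2Au'=d^2u'|_\h$ is admissible on $\h$, so $(c_i(\partial)(d^2Au'))(0)\equiv0$.
\end{pf}

\begin{prop}\label{compare}
Let $z\in\Q[\g^l][[\hbar]]$ and $\theta_1,\dots,\theta_l\in\{\frac12,\frac23,\frac34\}$.
Suppose that
\[
z(\hbar^{-\theta_1}y_1,\dots,\hbar^{-\theta_l}y_l)=\sum_{k\ge0}\hbar^kz_k(y),
\qquad k\in\tfrac1{12}\Z,\quad z_k\in\Q[[\g^l]].
\]
Then $[C_p]^{\otimes l}(z)=\hbar^{2N\sum\theta_i}\sum_{k\ge0}b_k\hbar^k$ with
$b_k\in\Q$. If the $z_k$ with $k\le K$ are invariant and admissible, then $b_k\in R$
and $b_k\equiv\Lambda^{\otimes l}(z_k)$ for $k\le K$.
\end{prop}
\begin{pf}
Rescaling a variable by $\hbar^{-\theta}$ replaces $C_p(\partial)$ by
$C_p(\hbar^\theta\partial)$, and $d^2$ by $\hbar^{-2\theta\phi}d^2$. Put
$\Xi(s,s')=(e^s-e^{s'})/(s-s')$. Then
\[
C_p(\hbar^\theta v)=\hbar^{\theta r(p-1)}\
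\prod_{i,k}\bigl(v_i-k\hbar^{1-\theta}\bigr)\cdot
e^{\hbar^\theta(\rho,v)}\prod_{i,k}\Xi(\hbar^\theta v_i,k\hbar).
\]
Since $r(p-1)-2\phi=2N$, this proves the first claim.

Remove the factor $\hbar^{\theta r(p-1)}$ and work through order $K$. For large $p$
all coefficients lie in $R[\h]$. The first product is congruent to
$\prod_i(v_i^{p-1}-\hbar^{(1-\theta)(p-1)})$, hence to $\delta$, because
$(p-1)/4>K$. As $\delta v_i\in\mathfrak n$, modulo $\mathfrak n$ we may put $v=0$ in
the remaining factors. They become $\prod_k\Xi(0,k\hbar)^r$. The logarithm of this
series involves only the power sums $\sum_{k=1}^{p-1}k^n$ with $1\le n\le K$, and
these vanish modulo $p$. Thus the whole series is $\delta$ modulo $\mathfrak n$, and
Lemma \ref{integral}(iv) concludes.
\end{pf}

For a polynomial $u$ on $\g$ let $I_s(u)=(e^{s\nabla^2/2}u)(0)$ be the formal
Gaussian integral of variance $s$, where $\nabla^2$ is the Laplacian. It is
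$G$-invariant, and maps $R[\g]$ to $R$ if $s\in R$. It satisfies
\begin{equation}\label{square}
I_s\bigl(e^{(a,y)}u(y)\bigr)=e^{s|a|^2/2}\,I_s\bigl(u(y+sa)\bigr).
\end{equation}
For $f=(f_1,\dots,f_m)$ write $I^f=I_{-1/f_1}\otimes\cdots\otimes I_{-1/f_m}$. Put
$\eta=\Lambda(e^{|y|^2/2})\in R$.

\begin{lemma}\label{gauss}
Let $f_1,\dots,f_m\in R^\times$ and let $u\in R[\g^m]^G$ have any degree. Then
\[
\Lambda^{\otimes m}\bigl(e^{\sum f_i|y_i|^2/2}\,u\bigr)\equiv
\eta^m\,(f_1\cdots f_m)^N\,I^f(u).
\]
In particular $\Lambda(u)\equiv(-1)^N\eta\,I_1(u)$ if $u\in R[\g]^G$ is homogeneous of
degree $2N$.
\end{lemma}
\begin{pf}
On each variable, both functionals are invariant and map $R[\g]$ to $R$. We may
therefore exchange them one variable at a time, and assume $m=1$.

For $u\in R[\h]$ put $\ell(u)=(\delta(\partial)(e^{f|y|^2/2}u))(0)$. Since
$\delta v_i\in\mathfrak n$, Lemma \ref{integral}(iii) gives
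\[
\ell\bigl(\partial_{\alpha_i}u+f\,(\alpha_i,y)\,u\bigr)\equiv0 .
\]
The Gaussian integral $I'$ on $\h$ of variance $-1/f$ satisfies the same relations.
The forms $(\alpha_i,y)$ generate $R[\h]$, so induction on the degree gives
$\ell\equiv\ell(1)I'$. For $u\in R[\g]^G$, Weyl's integration formula reads
$I'(d^2u)=I'(d^2)I_{-1/f}(u)$. Hence
\[
|W|\,\Lambda(e^{f|y|^2/2}u)=\ell(d^2u)\equiv\ell(d^2)\,I_{-1/f}(u),
\]
and $\ell(d^2)=|W|f^N\eta$ by homogeneity. For the last statement take $f=-1$.
\end{pf}

\section{Sums over finite fields}

The first lemma is the partial fraction decomposition of Leinartas \cite{Lei}. We
prove it in order to control the denominators.

\begin{lemma}\label{partial}
Fix non-zero polynomials, or Laurent polynomials, $g_1,\dots,g_n$ over a number
field. A small fraction $u/\prod g_i^{k_i}$ is a sum of small fractions in each of
which the $g_i$ occurring in the denominator are algebraically independent.
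\end{lemma}
\begin{pf}
Let $I$ be the set of $i$ with $k_i>0$. If the $g_i$, $i\in I$, are dependent, fix
once and for all a relation $\sum c_ag^a=0$ between them. Let $a_0$ be its least
exponent in the degree-lexicographic order. Multiply the fraction by
$1=-\sum_{a\ne a_0}(c_a/c_{a_0})g^{a-a_0}$. This replaces the exponent $-k\in\Z^I$ by
larger ones. Repeat on every term whose exponents are all negative. There are finitely
many such exponents above $-k$, so the process stops. At the end each term has fewer
distinct factors in its denominator, and its exponents are bounded by $|k|+O(1)$. Only
a fixed finite set of primes has been inverted. Conclude by induction on $|I|$.
\end{pf}

\begin{lemma}\label{hyper}
Fix a finite set $\mathcal H$ of non-zero linear forms on $\Q^n$. Let $H$ be a small
fraction whose denominator is a product of these forms. Then the sum of $H$ over the
points of $\F_p^n$ where no form of $\mathcal H$ vanishes has a limit.
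\end{lemma}
\begin{pf}
We use induction on $n$, the case $n=0$ being trivial. Stratify the space according to
the set of forms that vanish. For large $p$ the strata over $\F_p$ are the reductions
of those over $\Q$. By Lemma \ref{partial} we may assume $H=\prod u_i^{k_i}$, where
$u_1,\dots,u_n$ is one of finitely many bases of linear forms and $u_i\in\mathcal H$
whenever $k_i<0$. The sum of this monomial over its whole domain is a product of sums
$\sum_{u\in\F_p}u^k$ with $0\le k<p-1$ and $\sum_{u\ne0}u^{-k}$ with $0<k<p-1$. It is
therefore zero. The domain is a union of strata. So the sum over the open stratum is
minus the sum over some strata of smaller dimension, to which the induction hypothesis
applies.
\end{pf}

The next proposition replaces the Gaussian integral when $b=2$ or $3$.

\begin{prop}\label{comm}
Fix $\kappa,\mu\in\Q^\times$.
\begin{enumerate}
\item[(i)] For every small $P\in\Q[\g^2]^G$ there is a small rational number
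$\langle P\rangle_\kappa$ such that
\[
\Lambda^{\otimes2}\bigl(e^{\kappa|[x,y]|^2/2}P\bigr)\equiv
\eta\,\kappa^N\langle P\rangle_\kappa .
\]
The number $\langle1\rangle=\langle1\rangle_\kappa$ does not depend on $\kappa$.
\item[(ii)] For every small $P\in\Q[\g^3]^G$,
\[
\Lambda^{\otimes3}\bigl(e^{\mu([x,y],z)}P\bigr)\equiv
(-1)^N\eta^2\mu^{2N}\langle P'\rangle_{\mu^2},
\]
where $P'(x,y)$ is the integral $I_1$ of $P(x,y,z+\mu[x,y])$ with respect to $z$.
\end{enumerate}
\end{prop}
\begin{pf}
(i) Only the part of bidegree $(2N,2N)$ matters. We may thus assume that $P$ has
bidegree $(2a,2a)$, with $a=O(K+1)$, and replace the integrand by
\[
T=P\,\frac{(\kappa|[x,y]|^2/2)^{N-a}}{(N-a)!}.
\]
In general $T$ is not $p$-integral. However, by Lemma \ref{integral}(ii), applying
$\Lambda$ in $x$ gives an element of $R[\g]^G$, homogeneous of degree $2N$ in $y$. By
Lemma \ref{gauss} we may therefore replace $\Lambda$ in $y$ by $(-1)^N\eta I_1$. We now
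perform the two operations in the opposite order, over $\Q$.

Put $H(s,x)=I_1(e^{-s|[x,y]|^2/2}P)$, the integral being taken in $y$, and write
$H=\sum_nH_n(x)s^n$. Then $I_1(T)=(-\kappa)^{N-a}H_{N-a}$. We have
$|[x,y]|^2=-(y,\ad_x^2y)$. So for $x\in\h$, Wick's theorem expresses $H$ as the product
of
\[
\det(1-s\ad_x^2)^{-1/2}=\prod_{\alpha>0}\bigl(1-s(\alpha,x)^2\bigr)^{-1}
\]
and of the Gaussian integral of $P(x,\cdot)$ with covariance $(1-s\ad_x^2)^{-1}$. Thus
$H$ is a small fraction in $(s,x)$ with denominators $1-s(\alpha,x)^2$. In particular
every $H_n$ is $p$-integral on $\h$. By (\ref{points}),
\begin{equation}\label{sumH}
\Lambda^{\otimes2}(T)\equiv\eta\,\kappa^N\,\frac{(-\kappa)^{-a}}{|W|}
\sum_{x\in\h(\F_p)}d(x)^2H_{N-a}(x).
\end{equation}

It remains to see that the last sum has a limit. Stratify $\h$ by the forms
$(\alpha,x)$ and $(\alpha\pm\beta,x)$, where $\alpha\ne\beta$ are positive roots.
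Strata on which a root vanishes contribute nothing, because of the factor $d^2$. On any
other stratum the functions $(\alpha,x)^2$ are invertible, and the difference of two of
them is zero or invertible. Partial fractions in $s$ give
\[
H=({\rm a\ polynomial\ in\ }s{\rm\ of\ degree\ }O(K+1))
+\sum_{\alpha,k}\frac{H_{\alpha,k}(x)}{(1-s(\alpha,x)^2)^k},
\]
where $1\le k\le O(K+1)$. Since we only divide by the invertible functions just
mentioned, $O(K+1)$ times, the $H_{\alpha,k}$ are small fractions regular on the
stratum. Now $N\equiv-\frac12\dim\g$, and $u^{2N}=u^{-2\phi}$ for $u\in\F_p^\times$. So
at the $\F_p$-points of the stratum
\[
H_{N-a}(x)=\sum_{\alpha,k}\binom{-\frac12\dim\g-a+k-1}{k-1}\,
H_{\alpha,k}(x)\,(\alpha,x)^{-2\phi-2a}.
\]
The right side is a small fraction, and Lemma \ref{hyper} applies. For $P=1$ we have
$a=0$, and the sum in (\ref{sumH}) does not involve $\kappa$.

(ii) Only components of $P$ of tridegree $(a,a,a)$ contribute to either side, so assume
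that $P$ is one of them. Applying $\Lambda$ in $x$ and $y$ gives an element of
$R[\g]^G$, homogeneous of degree $2N$ in $z$. We may therefore replace $\Lambda$ in $z$
by $(-1)^N\eta I_1$, and integrate $z$ first. By (\ref{square}) the result is
$e^{\mu^2|[x,y]|^2/2}P'$, and (i) applies.
\end{pf}

For $b=1$ we need a multiplicative version of Lemma \ref{hyper}. Let $\Pi$ be the
operator on $\F_p[Y]$ which keeps the monomials $t^\beta$ with $\beta\in pY$ and kills
the others. It is linear over $p$-th powers, so it extends to fractions regular at
$t=1$. Fix an integer $D\ge1$ which kills the torsion of $Y/Y'$ for every sublattice
$Y'$ generated by roots. For $sl(n)$ one can take $D=1$.

\begin{lemma}\label{toric}
Fix $\Delta\in\Q[u^{\pm1}]$ with $\Delta(1)=1$, and let $E$ be the splitting field of
$(u^D-1)\Delta(u^D)$. Let $H$ be a small element of
$\Q[Y][\prod_{\alpha}\Delta(t^\alpha)^{-1}]$. For each $\sigma\in\Gal(E/\Q)$ there is a
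small number $H_\sigma\in E$ such that $(\Pi H)(1)\equiv H_\sigma$ modulo $\pp$, for
large $p$ and every prime $\pp$ of $E$ over $p$ with Frobenius element $\sigma$.
\end{lemma}
\begin{pf}
Factor $\Delta$ over $E$. By Lemma \ref{partial} we may assume
\[
H=t^\beta\prod_i(1-c_it^{\beta_i})^{-k_i},
\]
where the $\beta_i$ are linearly independent roots, $k_i\ge1$, and the $c_i^{-1}$ are
zeros of $\Delta$. In particular $c_i\ne1$. Modulo $\pp$,
\[
(1-cu)^{-k}=\frac{(1-cu)^{p-k}}{(1-cu)^p}
=\frac1{(1-cu)^p}\sum_{n=0}^{p-1}\binom{n+k-1}{k-1}c^nu^n .
\]
So $\Pi$ selects the integers $0\le n_i<p$ with $\beta+\sum n_i\beta_i\in pY$. Since
$\beta=O(K+1)$, for large $p$ there are none unless $\beta=-\sum r_i\beta_i$ with
$r_i\in\Q$. In that case $r_i\in\frac1D\Z$, and there is exactly one solution
$n_i=r_i+ps_i$, with $s_i\in\frac1D\Z\cap[0,1]$. If $r_i$ is an integer, then $s_i$ is
$0$ or $1$ according as $r_i\ge0$ or $r_i<0$. Otherwise $s_i$ is determined by $r_i$ and
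by $p$ modulo $D$, hence by $r_i$ and $\sigma$. Choosing $D$-th roots of the $c_i$ in
$E$, we get
\[
(\Pi H)(1)\equiv\prod_i\binom{r_i+k_i-1}{k_i-1}\,c_i^{r_i}\,
\sigma\Bigl(\frac{c_i^{s_i}}{1-c_i}\Bigr)\pmod\pp .
\]
\end{pf}

\section{The asymptotic invariant of closed 3-manifolds}

Let $M$ be a closed, connected, oriented 3-manifold with first Betti number $b$.

\begin{defi}
Put $Z_p(M)=\tau_p(M)$ if $b=0$, and
\[
Z_p(M)=\frac{\tau_p(M)}{F_+^{\lceil b/2\rceil}\,F_-^{\lfloor b/2\rfloor+1}}
\qquad\mbox{if }b\ge1 .
\]
Let $n_M$ be the order of the torsion of $H_1(M;\Z)$ if $b\le1$, and the
Casson--Walker--Lescop invariant of $M$ if $b\ge2$.
\end{defi}
For $b\ge1$, $Z_p(M)$ is the partition function of the TQFT up to a root of unity, and
$Z_p(S^1\times S^2)=1$. Recall that $n_M=0$ for $b\ge4$.

\subsection{Fermat limit}

\begin{defi}
A sequence $z_p\in\Q(\zeta)$ has the uniform Fermat limit
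$\sum O_k\hbar^k\in\Q[[\hbar]]$ if there is $c_0$ with the following property. Whenever
$p>c_0(k+1)$, we have $z_p\in R[\zeta]$ and $O_k\in R$, and the coefficient of $\hbar^k$
in the expansion of $z_p$ is $O_k$ modulo $p$.
\end{defi}

\begin{theo}\label{main}
Let $\g$ be a simple Lie algebra, and suppose $b\ne1$.
\begin{enumerate}
\item[(i)] If $n_M\ne0$, then $\leg{n_M}^{r}Z_p(M)$ has a uniform Fermat limit
$O(M)\in\Q[[\hbar]]$. Its constant term is
\[
n_M^{-\phi}\quad\mbox{if }b=0,\qquad\qquad
(-1)^r\,\frac{e_1\cdots e_r}{|W|}\;n_M^{-\phi}\quad\mbox{if }b=2,3 .
\]
\item[(ii)] If $n_M=0$, then $Z_p(M)$ has the uniform Fermat limit $0$.
\end{enumerate}
\end{theo}

For $b=0$, $O(M)$ is Le's series. For $sl(2)$ it is then the Ohtsuki series, which is
the limit found in \cite{Fr}. For $b=2,3$ and $n_M\ne0$, the theorem shows that
$\tau_p(M)$ is non-zero, of valuation exactly $(b+1)N$ at $\zeta-1$, for all but
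finitely many $p$.

\begin{theo}\label{bone}
Let $\g$ be a simple Lie algebra, and suppose $b=1$. Let $\Delta$ be the symmetric
Alexander polynomial of $M$, scaled so that $\Delta(1)=1$, and let $E$ be the splitting
field of $(u^D-1)\Delta(u^D)$. There are a constant $c_0$ and unique series
\[
O_\sigma(M)=\sum_kO_{\sigma,k}\hbar^k\in E[[\hbar]],\qquad\sigma\in\Gal(E/\Q),
\]
with the following property. If $p>c_0(k+1)$ and $\pp$ is a prime of $E$ over $p$ with
Frobenius element $\sigma$, then $Z_p(M)\in R[\zeta]$, and the coefficient of $\hbar^k$
in the expansion of $\leg{n_M}^{r}Z_p(M)$ is $O_{\sigma,k}$ modulo $\pp$. The constant
term of this expansion is
\begin{equation}\label{const}
\frac{n_M^{-\phi}}{|W|}\;\Pi\Bigl(\prod_{\alpha>0}
\frac{(1-t^\alpha)(1-t^{-\alpha})}{\Delta(t^\alpha)}\Bigr)(1).
\end{equation}
The series $O_{\rm id}(M)$ has rational coefficients. If $\Delta=1$, all the
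$O_\sigma(M)$ are equal to it.
\end{theo}

In the language of Rosen \cite{Ros}, the two theorems imply that every coefficient of
$Z_p(M)$ is a finite algebraic number, for all $\g$ and all $M$.

\subsection{Proofs}

It suffices to prove the congruences through order $K$ for large $p$. The limits are
then independent of $K$, since a non-zero algebraic number is divisible by finitely many
primes, and each $\sigma$ is the Frobenius element of infinitely many.

By the diagonalisation lemma of Ohtsuki and Murakami (see \cite[\S3]{HB}), there is a
connected sum $M'$ of lens spaces $L(n,1)$ such that $M\#M'$ is obtained by surgery on a
link with diagonal linking matrix. We have $Z_p(M\#M')=Z_p(M)Z_p(M')$ and
$n_{M\#M'}=n_Mn_{M'}$, and $\Delta$ does not change. The manifold $M'$ also has a
diagonal presentation, and its limit will be invertible. So we may assume that $M$ is
presented by a link $L$ with diagonal linking matrix. It has $b$ components of framing
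$0$, with variables $x_1,\dots,x_b$, and $m$ components with framings $f_i\ne0$ and
variables $y_i$. Put $\bar f=f_1\cdots f_m$.

\medskip\noindent{\bf Proof of Theorem \ref{main}}\\
{\em Rescaling.} Give each $y_i$ the exponent $\frac12$. Give each $x_i$ the exponent
$\theta$, where $\theta=\frac34$ if $b=2$ and $\theta=\frac23$ if $b\ge3$. Rescale the
series $S$ of Lemma \ref{exp} as in Proposition \ref{compare}. A connected graph of
degree $n$ has at most $n+1$ legs, so it acquires a power of $\hbar$ which is at least
$(n-3)/4$. If it is not a tree it has at most $n$ legs, and the power is positive. For a
tree the power is
\[
\sum_{\rm legs}(1-\theta_{\rm leg})-1 .
\]
The only trees with two legs in $S$ are $f_i|y_i|^2/2$. For $b=2$, a tree with three
legs, all labelled $x_1$ or $x_2$, vanishes by antisymmetry. It follows that no power is
negative. The part with power zero is $\sum f_i|y_i|^2/2+S'$, where $S'=0$ for $b=0$, and
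\[
S'=\sum_i\mu_i\,(y_i,[x_1,x_2])+\frac{\kappa_0}2\,|[x_1,x_2]|^2\quad(b=2),\qquad
S'=\mu\,([x_1,x_2],x_3)\quad(b=3).
\]
Put $\kappa=\kappa_0-\sum\mu_i^2/f_i$. Habegger and Beliakova \cite[\S\S3--4]{HB} compute
the degree one part of the LMO invariant from these coefficients and identify it with
Lescop's invariant. Their result is
\begin{equation}\label{lescop}
n_M=-|\bar f|\,\kappa\quad(b=2),\qquad\qquad n_M=|\bar f|\,\mu^2\quad(b=3).
\end{equation}
In terms of their Milnor invariants, $\mu_i=\pm\mu_{12i}$, $\kappa_0=-\mu_{1122}$ and
$\mu=\pm\mu_{123}$.

The rescaled operator $\J$ is the identity plus positive powers of $\hbar$. So $\J e^S$
rescales to
\[
e^{\sum f_i|y_i|^2/2+S'}\sum_{k\ge0}\hbar^kP_k,\qquad P_0=1,
\]
with invariant polynomials $P_k$. Those with $k\le K$ are small, since each factor
carrying a power $\hbar^{k'}$, $k'\ge\frac1{12}$, has degree $O(k')$. By Lemma
\ref{integral}(iii), Proposition \ref{compare} applies.

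\smallskip
{\em The components with non-zero framing.} Let $b\in\{0,2,3\}$. Apply $\Lambda$ first
in the variables $x$. By Lemma \ref{integral}(ii), $\Lambda^{\otimes b}(e^{S'}P_k)$
belongs to $R[\g^m]^G$. Its degree grows with $p$, which Lemma \ref{gauss} allows. So the
remaining functionals can be replaced by $\eta^m\bar f^NI^f$. Now exchange the two
operations, over $\Q$. By (\ref{square}), $I^f(e^{S'}P_k)=e^{S''}P'_k$. Here $P'_k$ is a
small invariant polynomial in $x$, $P_0'=1$, and
\[
S''=\frac\kappa2\,|[x_1,x_2]|^2\quad(b=2),\qquad\qquad S''=S'\quad(b=0,3).
\]
Together with (\ref{laurent}) and (\ref{lift}) this gives
\begin{equation}\label{FL}
F(L)\simeq\hbar^{Nm+2N\theta b}\ \eta^m\bar f^{\,N}\sum_{k}\hbar^k\,
\Lambda^{\otimes b}\bigl(e^{S''}P'_k\bigr).
\end{equation}
The sum may be restricted to integers $k$, since $\Omega^{(p)}(\check Z(L))$ contains only
integral powers of $\hbar$.

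For the unknots we find $F_\pm\simeq\hbar^N(\pm1)^N\eta\,(1+\cdots)$. Here and below the
dots stand for higher terms whose coefficients have limits. On the other hand
$p=\prod_{k=1}^{p-1}(1-\zeta^k)$ has leading term $-\hbar^{p-1}$. So (\ref{FF}) gives
\begin{equation}\label{eta}
\eta^2\equiv(-1)^{N+\phi+r}\,\pi(\rho)^{-2}.
\end{equation}
In particular $\eta$ is a unit, and we may divide by $F_\pm$.

\smallskip
{\em Conclusion.} For $b=0$ we obtain $Z_p(M)\simeq n_M^N(1+\cdots)$. For $b=2,3$ and
$n_M\ne0$, formula (\ref{FL}) and Proposition \ref{comm} give respectively
\[
Z_p(M)\simeq\eta^{-2}\bigl(|\bar f|\kappa\bigr)^N\bigl(\langle1\rangle+\cdots\bigr),
\qquad
Z_p(M)\simeq\eta^{-2}\bigl(-|\bar f|\mu^2\bigr)^N\bigl(\langle1\rangle+\cdots\bigr).
\]
By (\ref{lescop}) and (\ref{eta}), both read $Z_p(M)\simeq n_M^N(\gamma+\cdots)$, where
$\gamma=(-1)^{\phi+r}\pi(\rho)^2\langle1\rangle$ depends only on $\g$. Since
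\[
n_M^N\equiv\leg{n_M}^{r}\,n_M^{-\phi},
\]
the limit in (i) exists. To find $\gamma$, take the 3-torus, which has $n_M=1$ and
$Z_p=|I_p|$. The number of points of $\h(\F_p)$ on no root hyperplane is the value
$\prod(p-e_i)$ of the characteristic polynomial of the arrangement. So
$|I_p|=\prod(p-e_i)/|W|$, and $\gamma=(-1)^re_1\cdots e_r/|W|$. This proves (i).

If $b=2,3$ and $n_M=0$, then $S''=0$ by (\ref{lescop}). For $k\le K$ the degree of $P'_k$
is less than $2N$, so the terms of (\ref{FL}) vanish and $Z_p(M)\simeq0$. If $b\ge4$, the
first claim of Proposition \ref{compare} shows that $F(L)$ has valuation at least
$Nm+4Nb/3$. So $Z_p(M)$ has valuation at least $N(b-3)/3$, which exceeds $K$. This proves
(ii). \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{bone}}\\
Let $L_0$ be the component of framing $0$. Its crossings can be changed by adding
$\pm1$-framed circles which have linking number zero with all components. So we may assume
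that $L_0$ is unknotted. The other components then form the closure around $L_0$ of a
tangle $\mathcal T$, which we choose without closed components. We have $n_M=|\bar f|$.

\smallskip
{\em The sum over the colour of $L_0$.} For strictly dominant colours
$\lambda=(\lambda_1,\dots,\lambda_m)$, the invariant of $\mathcal T$ is an endomorphism of
a tensor product of the $V_{\lambda_i}$ and their duals. Let $T_\beta(\lambda)$ be its trace
on the multiplicity space of $V_\beta$, extended skew-symmetrically to all colours. With a
suitable orientation of $L_0$, the value of the Hopf link gives
\[
Q_L(\lambda_0,\lambda)=d_q(\lambda_0)^2\prod_{i\ge1}d_q(\lambda_i)\,
\sum_\beta T_\beta(\lambda)\,\chi_\beta(q^{\lambda_0}).
\]
This identity determines the $T_\beta$, so they may be computed either from $\hat Z$ or
from the quantum group. The latter shows that they are Laurent polynomials over $\Z$ in a
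fixed root of $q$ \cite[\S1.6]{Le}.

Put $\varepsilon(\beta)=\sgn(w)$ if $\beta\in w\rho+pY$, and $\varepsilon(\beta)=0$ if there
is no such $w$. Weyl's formula, the orthogonality of the characters of $Y/pY$, and
(\ref{FF}) give, at $q=\zeta$,
\[
\frac1{|W|}\sum_{\lambda_0\in(\rho+Y)/pY}d_q(\lambda_0)^2\chi_\beta(q^{\lambda_0})
=F_+F_-\,\varepsilon(\beta).
\]
Therefore
\begin{equation}\label{Feps}
\frac{F(L)}{F_+F_-}=\sum_\beta\varepsilon(\beta)\,\tilde T_\beta(\zeta),\qquad
\tilde T_\beta=|W|^{-m}\sum_\lambda\ \prod_i a_{\lambda_i}(q)\,d_q(\lambda_i)\cdot
T_\beta(\lambda).
\end{equation}

Choose $\iota\in R[\h]^W$ whose reduction is the indicator function of $W\rho$ on
$\h(\F_p)$. Let $\xi$ be the central element of $U(\g_R)$ which acts on $V_\beta$ by
$\iota(\beta)$. We view $\xi$ as a distribution on $G$ supported at the identity. Then
\begin{equation}\label{xi}
\xi(\chi_\beta)=d(\beta)\,\iota(\beta)\equiv\varepsilon(\beta).
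\end{equation}

\smallskip
{\em The other components.} For $t\in G$, the sum $\sum_\beta T_\beta(\lambda)\chi_\beta(t)$
is the ordinary trace of the invariant of $\mathcal T$ composed with $t$. It is computed by
closing the diagrams of $\hat Z(\mathcal T)$, with $t^{\pm1}$ inserted on each closing
strand. Each component has linking number zero with $L_0$. So the insertions can be pushed
along it until they cancel, leaving a bounded power of $\Ad t$ on each leg. This operation
preserves group-like elements. As in Lemma \ref{exp} we get
\[
\prod_id_q(\lambda_i)\sum_\beta T_\beta(\lambda)\chi_\beta(t)
=\prod_id(\lambda_i)^2\cdot A\bigl(\J e^{S(t,\cdot)}\bigr)(\lambda).
\]
Now $S_n(t,y)$ is a combination of connected graphs of degree $n$ with powers of $\Ad t$ on
their edges. Its degree in the entries of $\Ad t^{\pm1}$ and the primes in its denominators
are $O(n)$. The graphs with two legs and degree one contribute
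$\frac12\sum(y_i,B_{ij}(\Ad t)y_j)$, where $B(u)$ is the equivariant linking matrix of
$L\setminus L_0$ in the complement of $L_0$ \cite{Kr,GaK}. This matrix presents the
Alexander module of $M$, and it satisfies $B(u^{-1})=B(u)^{\rm T}$ and
$B(1)={\rm diag}(f_i)$. Hence $\det B(u)=\bar f\,\Delta(u)$.

Give each $y_i$ the exponent $\frac12$. A connected graph of degree $n$ acquires a power of
$\hbar$ at least $(n-1)/2$, and only the graphs just described have power zero. So
$\J e^{S}$ rescales to
\[
e^{\sum f_i|y_i|^2/2+S'}\sum_{k\ge0}\hbar^kP_k(t,y),\qquad
S'=\tfrac12\bigl(y,(B(\Ad t)-B(1))y\bigr),\quad P_0=1 .
\]
The $P_k$ are invariant under simultaneous conjugation, and small for $k\le K$. We have
\[
\sum_\beta\tilde T_\beta\,\chi_\beta(t)=[C_p]^{\otimes m}\bigl(\J e^{S(t,\cdot)}\bigr).
\]
By Proposition \ref{compare} and the independence of characters, each $\tilde T_\beta$ is
divisible by $\hbar^{Nm}$. So (\ref{laurent}) applies to each of them, and by (\ref{xi}) we
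may replace $\varepsilon(\beta)$ by $\xi(\chi_\beta)$ in the expansion of (\ref{Feps}). In
other words, we apply $\xi$ in the variable $t$.

We do this first. As $S'$ vanishes at $t=1$, the argument of Lemma \ref{integral}(ii) shows
that $\xi(e^{S'}P_k)\in R[\g^m]^G$. Hence Proposition \ref{compare} and Lemma \ref{gauss}
apply. Exchanging $\xi$ and $I^f$ over $\Q$, we find
\begin{equation}\label{Fone}
\frac{F(L)}{F_+F_-}\simeq\hbar^{Nm}\,\eta^m\bar f^{\,N}\sum_k\hbar^k\,\xi(H_k),\qquad
H_k=I^f(e^{S'}P_k).
\end{equation}
Here $H_k$ is a class function on the formal neighbourhood of $1\in G$. By Wick's theorem
it is $\det(B(1)^{-1}B(\Ad t))^{-1/2}$ times the Gaussian integral of $P_k$ with covariance
$-B(\Ad t)^{-1}$. On the maximal torus the first factor is
$\prod_{\alpha>0}\Delta(t^\alpha)^{-1}$, which is $H_0$. So each $H_k$ restricts to a small
fraction of the kind considered in Lemma \ref{toric}.

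\smallskip
{\em Restriction to the torus.} For $u\in R[\h]$ let $u(\partial)$ now denote the
differential operator on the torus with $u(\partial)t^\beta=u(\beta)t^\beta$. Every formal
class function $H$ satisfies
\[
\xi(H)=\frac1{|W|\,\pi(\rho)}\,\bigl((\pi\iota)(\partial)(\Theta H)\bigr)(1).
\]
Indeed this holds for characters by Weyl's formula, both sides depend on a finite jet of
$H$, and characters span the invariant jets because $G$ is reductive.

Modulo $p$ the operator $u(\partial)$ is linear over $p$-th powers. So on fractions it
depends only on the function defined by $u$ on $\h(\F_p)$. The indicator function of $w\rho$
gives the operator $t^{w\rho}\,\Pi\,t^{-w\rho}$. The function $\pi\iota$ takes the value
$\sgn(w)\pi(\rho)$ at $w\rho$, and vanishes elsewhere. Thus
\[
\xi(H_k)\equiv\frac1{|W|}\,\Pi\bigl(\Theta(t^{-1})\,\Theta(t)\,H_k\bigr)(1),\qquad
\Theta(t^{-1})\Theta(t)=\prod_{\alpha>0}(1-t^\alpha)(1-t^{-\alpha}).
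\]
Dividing (\ref{Fone}) by $F_+^{\sigma_+}F_-^{\sigma_-}$ gives
$Z_p(M)\simeq n_M^N\,(1+\cdots)\sum_k\hbar^k\xi(H_k)$. Lemma \ref{toric} now yields the series
$O_\sigma(M)$, and $k=0$ gives (\ref{const}).

The expansion of $Z_p(M)$ has coefficients in $\F_p$. So uniqueness implies
$\sigma'(O_\sigma)=O_{\sigma'\sigma\sigma'^{-1}}$, and $O_{\rm id}$ is rational. If
$\Delta=1$, the $H_k$ are small Laurent polynomials, and for large $p$ the operator $\Pi$
simply takes the constant term. \hfill$\Box$

\subsection{Examples}

Let $M_f$, $f\ge1$, be obtained by surgery on the Borromean rings with framings $(0,0,f)$.
It is a circle bundle over the torus, with $b=2$, and $n_{M_f}=1$ by (\ref{lescop}). In a
modular category, summing over the colours of two of the rings multiplies the third, of
colour $\lambda$, by $(F_+F_-)^2/d_q(\lambda)^2$. Hence
\[
Z_p(M_f)=\sum_{\lambda\in I_p}\zeta^{f(|\lambda|^2-|\rho|^2)/2}.
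\]
By homogeneity, the sum of $|\lambda|^{2k}$ over the regular points of $\h(\F_p)$ vanishes
for $0<2k<p-1$. So
\[
O(M_f)=(-1)^r\,\frac{e_1\cdots e_r}{|W|}\;e^{-f|\rho|^2\hbar/2}.
\]
These series are pairwise distinct, whereas all the $M_f$ have the same LMO invariant
\cite[Theorem 1]{HB}. Thus, in contrast with the case $b=0$ \cite{KLO}, the asymptotic
invariant is not determined by the LMO invariant.

For $sl(2)$ the same sum is non-zero when $2k=p-1$. The congruence then holds exactly up to
order $(p-3)/2$, which is the truncation used in \cite{Fr}. So the range in Theorem
\ref{main} has the right order of magnitude.

Finally take $\g=sl(2)$, and let $M$ be obtained by $0$-surgery on a knot with
$\Delta=1+a(u-2+u^{-1})$, $a\ne0$. We have $(1-u)(1-u^{-1})=(1-\Delta)/a$. Moreover
$(\Pi\Delta^{-1})(1)$ is the constant term of $\Delta^{p-1}$, which is congruent to
$(1-4a)^{(p-1)/2}$. So (\ref{const}) equals
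\[
\frac1{2a}\Bigl(\leg{1-4a}-1\Bigr).
\]
For the figure-eight knot, $a=-1$. The constant term is then $0$ if $p\equiv\pm1\pmod5$, and
$1$ if $p\equiv\pm2\pmod5$. No normalisation by units of $R[\zeta]$ gives this sequence a
Fermat limit, so the dependence on the Frobenius element in Theorem \ref{bone} cannot be
removed.

\end{document}
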